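\documentclass[aps,prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\nn}{\nonumber\\}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Tilted links, complex Ioffe time and pseudo-PDFs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the pseudo-PDF method to gauge links tilted into the
Euclidean time direction, for which the Ioffe time is complex. From
general assumptions about the Euclidean theory, and without
perturbation theory, we derive that the Ioffe-time distribution is an
entire function and that the pseudo-PDF is supported in
$-1\le x\le1$. For operators with a gauge link, this support has so
far rested on Feynman diagrams. We then show that at a single hadron
momentum $P$, including $P=0$, each moment is given exactly by two
harmonics in the tilt angle, with no target-mass corrections. The
error of the $n$th moment scales as $(E+P)^{-n}$, where $E$ is the
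hadron energy, and is optimal up to a factor $2\sqrt2$. For data of
equal accuracy, every analysis of equal-time links of the same length
has a worst-case error that is larger by a factor exponential in $n$.
This factor grows without bound as the accuracy improves.
\end{abstract}

\maketitle

\section{Introduction}

Parton distribution functions (PDFs) are defined at lightlike
separations, which do not exist on a Euclidean lattice. Ji
\cite{Ji} proposed to approach them through equal-time correlators in
a fast hadron. Radyushkin \cite{Rad} estimated that the resulting
quasi-PDFs need momenta $P\gtrsim3$ GeV. He proposed instead to study
the same matrix element $\cM(\nu,z^2)$ as a function of the Ioffe time
$\nu=Pz_3$ at fixed length of the link. Its Fourier transform in $\nu$
is the pseudo-PDF $\cP(x,z^2)$. The method was first applied in
Ref.~\cite{Orginos}. Its relation to PDFs follows from the operator
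product expansion (OPE) \cite{Izubuchi}, with coefficients now known
to three loops \cite{Li,Cheng}. For a recent review, see
Ref.~\cite{Review}.

Two features of the original proposal have remained. First, the
support $|x|\le1$ is obtained diagram by diagram
\cite{Rad16,Monahan,Aslan}. Second, the link is purely spatial, so
that Euclidean and Minkowski matrix elements coincide
\cite{Briceno,Aslan}. The data then cover a short interval of real
$\nu$. Moments are extracted by fitting or differentiating over
several momenta \cite{Karpie,Pang,Miller}, and this is an ill-posed
problem \cite{Inverse}.

Our first goal is to derive the support property nonperturbatively.
To do so, we let the link point in any Euclidean direction. The Ioffe
time then covers the complex plane, and rotation invariance becomes
the Cauchy--Riemann equation for $\cM$. Positivity of energy supplies
the growth condition of the Paley--Wiener theorem.

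Our second goal is to lower the momentum needed to extract PDFs. We
obtain an exact and stable formula for the moments in terms of data at
one momentum, and prove that its error is nearly the smallest
possible. The role that $P$ has for equal-time links passes to $E+P$.
For a nucleon, $E+P=3$ GeV corresponds to $P=1.35$ GeV.

Several ingredients have precedents. For local fields, support
properties are contained in the Jost--Lehmann--Dyson representation
\cite{JLD}. The continuation between Euclidean angle and rapidity is
known for Wilson lines \cite{Meggiolaro}. Timelike links and spectral
arguments were used in Ref.~\cite{JiLiuSu} to study large distances,
and the Paley--Wiener theorem was applied at one loop in
Ref.~\cite{Monahan}. Projection on definite spin is Nachtmann's idea
\cite{Nachtmann}. Related expansions appear in
Refs.~\cite{DetmoldLin,RadTM}, and angular projection of extended
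lattice operators was proposed in Ref.~\cite{Davoudi}. Moments in a
hadron at rest can also be obtained from flowed local operators
\cite{Shindler}. To our knowledge, the growth bound (\ref{PW}), the
inversion formula (\ref{main}), and the error bounds (\ref{upper}),
(\ref{lowerall}) and (\ref{lowereq}) are new.

\section{Euclidean Ioffe-time distributions}

\subsection{Matrix element and assumptions}

We use Euclidean scalar products. A hadron of mass $m$ is assigned the
complex vector $p=({\bf p},iE)$, with $p^2=-m^2$, and states have the
relativistic normalization. We consider the renormalized non-singlet
operator
\begin{align}
O(z,e)=\bar\psi(-z/2)\,(e\gamma)\,\hat E(-z/2,z/2;A)\,\psi(z/2),
\label{O}
\end{align}
where $\hat E$ is the straight link and $e$ is a real unit vector with
$(ez)=0$. The length $r=|z|$ is kept fixed. For $z$ along the third
axis and $e$ along the fourth, this is the $\gamma^0$ operator of
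Ref.~\cite{Rad}. The vacuum expectation value of $O$ is proportional
to $(ez)$ and vanishes.

Continuum QCD has not been constructed mathematically, so we state
what we assume about it.

(a) Correlators of gauge-invariant operators, including $O$, are
Euclidean invariant and reflection positive. They are represented in a
Hilbert space with energy and momentum in the forward cone \cite{OS}.
The vacuum is unique, and there is a mass gap $m_0>0$.

(b) The hadron is created by a field $\phi^\dagger$. The spectral
measure of $\phi$ consists of a pole at $m^2$ and a polynomially
bounded part $d\rho(s)$ starting at $m_1^2>m^2$. The four-point
function of $\phi$ is bounded when the points stay a fixed distance
apart.

(c) For each $\delta>0$, placing $O$ in the middle of a time slab of
thickness $2\tau=|z_4|+2\delta$ defines a bounded operator,
\begin{align}
\hat O=e^{-\tau H}\,O\,e^{-\tau H},\qquad \|\hat O\|\le C_\delta ,
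\label{slab}
\end{align}
uniformly in the directions of $z$ and $e$. The one-hadron matrix
elements $\langle k'|O|k\rangle$ are continuous in $k$, $k'$, $z$ and
$e$.

The bound (\ref{slab}) is the continuum counterpart of the
boundedness of a product of transfer matrices. Nothing is assumed
about the growth of $C_\delta$ as $\delta\to0$. We write the
derivations for a spin-0 hadron and indicate the changes for spin
1/2, where forward matrix elements are averaged over spin.

\subsection{Rotations and complex Ioffe time}

We first show that there is an {\it entire} function
$\cM(\nu)\equiv\cM(\nu,r^2)$ such that
\begin{align}
\langle p|O(z,e)|p\rangle&=-2i\,(ep)\,\cM(\nu),\nn
\nu&=(pz)={\bf p}\cdot{\bf z}+iEz_4 ,
\label{M}
\end{align}
for all real ${\bf p}$ and all directions of $z$ and $e$. For $z_4=0$
this is the usual definition of the Ioffe-time distribution.

Let $O_\theta$ be obtained by rotating both $z$ and $e$ through the
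angle $\theta$ from the third axis toward the fourth. Take
$\Gamma=\langle\phi(y')O_\theta\,\phi^\dagger(y)\rangle$ with
$y_4'>r/2$ and $y_4<-r/2$. Rotation invariance gives
\begin{align}
(\partial_\theta+L_{y'}+L_y)\,\Gamma=0,\qquad
L_y=y_3\partial_4-y_4\partial_3 .
\label{Ward}
\end{align}
Inserting states on both sides of $O_\theta$ writes $\Gamma$ as a
Fourier--Laplace transform with kernel $e^{i(k'y')-i(ky)}$. If $\eta$
is the rapidity of $k$ along the third axis, then
\begin{align}
L_y\,(ky)=iE_ky_3-k_3y_4=i\,\partial_\eta (ky).
\end{align}
Thus $L_y$ acts as a boost and preserves each mass shell. The
transform is unique and the shell of mass $m$ is isolated, so
Eq.~(\ref{Ward}) holds for the one-hadron term separately.
Integrating by parts with the invariant measure
$d\eta\,d^2k_\perp$, we get
\begin{align}
\left[\partial_\theta-i(\partial_\eta+\partial_{\eta'})\right]
\langle k'|O_\theta|k\rangle=0
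\label{CR}
\end{align}
in the sense of distributions. For spin 1/2 we use spinors boosted
along the third axis. The spin part of the rotation generator then
supplies their $\eta$ derivative, and Eq.~(\ref{CR}) is unchanged.

The derivatives in Eq.~(\ref{CR}) are tangent to the surface $k'=k$,
so by continuity the equation can be restricted to it. There it is
the Cauchy--Riemann equation. By Weyl's lemma,
$\langle p|O_\theta|p\rangle$ is an entire function of
$\zeta=\eta+i\theta$.

Consider now the {\it planar} configurations, with $(3,4)$ components
\begin{align}
p&=(P,iE)=m(\sinh\eta,\,i\cosh\eta),\nn
z&=r(\cos\theta,\sin\theta),\qquad e=(-\sin\theta,\cos\theta).
\label{planar}
\end{align}
For them $\nu=mr\sinh\zeta$ and $(ep)=im\cosh\zeta$. Denote the matrix
element by $F(\zeta)$. It has period $2\pi i$. A spatial rotation by
$\pi$ about the first axis gives $F(i\pi-\zeta)=-F(\zeta)$, so $F$
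vanishes at the zeros of $\cosh\zeta$. Hence $F/(2m\cosh\zeta)$ is
entire, periodic and invariant under $\zeta\to i\pi-\zeta$. Its
Laurent series in $e^\zeta$ is invariant under
$e^\zeta\to-e^{-\zeta}$, so it is an entire function of $\sinh\zeta$.
This defines $\cM$ and proves Eq.~(\ref{M}) in the planar case.

For a hadron at rest, any $z$ can be brought into the $(3,4)$ plane by
a spatial rotation. The components $e_1,e_2$ then do not contribute,
as a rotation by $\pi$ about the third axis shows. So Eq.~(\ref{M})
holds at rest for all $z$ and $e$. For a moving hadron, choose the
third axis along ${\bf p}$ and rotate $z,e$ by $\theta$. Both sides of
Eq.~(\ref{M}) are entire in $\eta+i\theta$ and agree at $\eta=0$.
Therefore they agree everywhere.

At momentum $P$, a planar link traces the ellipse
\begin{align}
\nu=Pr\cos\theta+iEr\sin\theta ,
\label{ellipse}
\end{align}
with foci $\pm imr$. Other directions give points inside it. These
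ellipses cover the whole complex plane as $P$ varies.

\subsection{Localization of the hadron}

Equation (\ref{slab}) suggests that $\cM$ grows at most like
$e^{E|z_4|}=e^{|{\rm Im}\,\nu|}$. However, an operator norm controls
wave packets, while $\cM$ refers to plane waves. To pass from one to
the other, we need to know that the packet is localized. In this
subsection and the next we set $m=1$. The letters $c,C$ denote
positive constants that may depend on $r$ and $\delta$, but not on the
momentum, the width of the packet or the direction of the link.

Take a normalized packet
$\Psi({\bf k})=\sigma^{-3/2}\chi(({\bf k}-{\bf p})/\sigma)$ with
$0<\sigma\le1$. Here $\chi({\bf k})\propto\exp[-1/(1-{\bf k}^2)]$
inside the unit ball and vanishes outside. Its derivatives of order
$N$ are bounded by $C^{N+1}N!^2$. We will show that
\begin{align}
\left|\int\! d^3k\,|\Psi({\bf k})|^2\,
\frac{e^{-2\tau E_k}}{2E_k}\,\langle k|O|k\rangle\right|
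\le C\,\frac{E^{12}}{\sigma^{9}} .
\label{packet}
\end{align}

Let $W({\bf x})=\langle\Psi|\hat O({\bf x})|\Psi\rangle$, where the
operator is translated to ${\bf x}$. If $W$ is integrable, Fourier
inversion identifies the integral in Eq.~(\ref{packet}) with
$\int d^3x\,W$. We know that $|W|\le C_\delta$, and we need its decay
at large $X=|{\bf x}|$.

We approximate $\Psi$ by a state created at Euclidean time $-t$, with
$t\ge E$:
\begin{align}
\Phi_t&=\int d^3y\,g_t({\bf y})\,\phi^\dagger({\bf y},-t)|0\rangle,\nn
g_t({\bf y})&={\rm const}\int d^3k\,e^{i{\bf k}\cdot{\bf y}}\,
\Psi({\bf k})\sqrt{E_k}\,e^{E_kt}.
\end{align}
The constant is chosen so that the one-hadron component of $\Phi_t$ is
$\Psi$. Put $\omega=\sqrt{s+{\bf k}^2}$. For $s\ge m_1^2$ and
${\bf k}$ in the packet,
$\omega-E_k=(s-1)/(\omega+E_k)\ge c\sqrt s/E$. By assumption (b),
\begin{align}
\|\Phi_t-\Psi\|^2\le C\!\int\! d\rho(s)\,e^{-ct\sqrt s/E}
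\le Ce^{-ct/E}.
\label{excited}
\end{align}

The function $\sqrt{E_k}\,e^{E_kt}$ is analytic and bounded by
$Ce^{CEt}$ within a complex distance $1/4$ of the support of $\Psi$.
Using Cauchy's estimates and integrating by parts $N$ times, we find
$|g_t|\le Ce^{CEt}N!^2\,(C/\sigma|{\bf y}|)^N$. Optimizing in $N$
gives
\begin{align}
|g_t({\bf y})|\le C\exp\left(CEt-c\sqrt{\sigma|{\bf y}|}\right).
\label{tail}
\end{align}
Split $\Phi_t=\Phi^{\rm in}+\Phi^{\rm out}$ by cutting the ${\bf y}$
integral at $|{\bf y}|=X/2$. Since
$\|\phi^\dagger({\bf y},-t)|0\rangle\|\le C$, we have
\begin{align}
\|\Phi^{\rm out}\|\le C\sigma^{-3}
\exp\left(CEt-c\sqrt{\sigma X}\right).
\label{out}
\end{align}

In $\langle\Phi^{\rm in}|\hat O({\bf x})|\Phi^{\rm in}\rangle$, the
operator $O$ is separated from both fields $\phi$ by a distance at
least $(X-r)/2$ along ${\bf x}$. Use this direction as Euclidean time.
The state created by the two fields has bounded norm by (b). The state
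created by $O$ has bounded norm by (c) and is orthogonal to the
vacuum. The mass gap then bounds the three-point function by
$Ce^{-m_0X/2}$, and
\begin{align}
|\langle\Phi^{\rm in}|\hat O({\bf x})|\Phi^{\rm in}\rangle|
\le C\sigma^{-6}e^{CEt-m_0X/2}.
\label{in}
\end{align}

Now choose $t=c_1\sqrt{\sigma X}/E$ with a small constant $c_1$. This
is allowed when $\sqrt{\sigma X}\ge E^2/c_1$. Combining
Eqs.~(\ref{slab}), (\ref{excited}), (\ref{out}) and (\ref{in}), we
obtain
\begin{align}
|W({\bf x})|\le C\sigma^{-6}
\exp\left(-c\sqrt{\sigma X}/E^2\right).
\end{align}
For smaller $X$ the same bound follows from $|W|\le C_\delta$.
Integration over ${\bf x}$ gives Eq.~(\ref{packet}). For spin 1/2,
$g_t$ also contains a spinor, which is analytic and polynomially
bounded in the same region. At most, this changes the power of $E$ in
Eq.~(\ref{packet}), which plays no role below.

\subsection{Support of pseudo-PDFs}

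We can now prove that, for every $\delta>0$ and all complex $\nu$,
\begin{align}
|\cM(\nu,r^2)|\le C(\delta,r)\,e^{|{\rm Im}\,\nu|+\delta|\nu|}.
\label{PW}
\end{align}
It is enough to consider a point $\nu_0$ with $|\nu_0|\ge2r+1$ and
$\cM(\nu_0)\ne0$. Let $\nu_1$ maximize
$(1-|\nu-\nu_0|)^9|\cM(\nu)|$ on the unit disk around $\nu_0$, and put
$d=1-|\nu_1-\nu_0|$. Then
\begin{align}
|\cM(\nu_0)|\le d^9|\cM(\nu_1)| .
\label{max}
\end{align}
On the disk $|\nu-\nu_1|\le d/2$ we have
$|\cM(\nu)|\le2^9|\cM(\nu_1)|$. There the Schwarz lemma gives
\begin{align}
|\cM(\nu)/\cM(\nu_1)-1|\le2^{11}|\nu-\nu_1|/d .
\end{align}

Realize $\nu_1$ by a planar configuration. Then
$E|z_4|=|{\rm Im}\,\nu_1|$, $E\le1+|\nu_1|/r$ and
$|(ep)|=|1+\nu_1^2/r^2|^{1/2}\ge1$. Inside a packet of width $\sigma$,
$(kz)$ differs from $\nu_1$ by at most $2\sigma r$, and $(ek)$ differs
from $(ep)$ by at most $2\sigma$. Take $\sigma=c\,d$ with $c$ small.
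By Eq.~(\ref{M}), the ratio
$\langle k|O|k\rangle/\langle p|O|p\rangle$ is then within $1/2$ of
unity throughout the packet. The weight in Eq.~(\ref{packet}) is
positive, so
\begin{align}
d^9|\cM(\nu_1)|\le CE^{13}e^{2\tau E}
=CE^{13}e^{|{\rm Im}\,\nu_1|+2\delta E}.
\end{align}
Together with Eq.~(\ref{max}), this proves Eq.~(\ref{PW}) after
$\delta$ is rescaled.

Suppose that $\cM$ is polynomially bounded for real $\nu$, as one
assumes when defining $\cP$ by an ordinary Fourier transform. The
Phragm\'en--Lindel\"of principle then improves Eq.~(\ref{PW}) to
$|\cM|\le C(1+|\nu|)^Ne^{|{\rm Im}\,\nu|}$. By the
Paley--Wiener--Schwartz theorem \cite{Hormander}, an entire function
with this bound is the Fourier transform of a distribution supported
in $[-1,1]$:
\begin{align}
\cM(\nu,r^2)=\int_{-1}^1dx\,e^{ix\nu}\,\cP(x,r^2).
\label{P}
\end{align}
Without any condition on the real axis, Eq.~(\ref{PW}) still gives
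Eq.~(\ref{P}), with $\cP$ a hyperfunction supported in $[-1,1]$
\cite{Hormander}. The result holds for every $r$, including distances
at which perturbation theory does not apply.

\section{Pseudo-PDFs from tilted links}

\subsection{Angular harmonics and moments}

Restoring $m$, we define
\begin{align}
\nu_\pm=\frac{(E\pm P)\,r}{2},\quad
q=\frac{\nu_-}{\nu_+},\quad
\lambda=\nu_+\nu_-=\frac{m^2r^2}{4}.
\end{align}
On the ellipse (\ref{ellipse}), $\nu=s_+-s_-$ with
$s_\pm=\nu_\pm e^{\pm i\theta}$. The usual ratio of three-point and
two-point functions gives
\begin{align}
R(\theta)\equiv\frac{\langle p|O_\theta|p\rangle}{2E}
=\frac{s_++s_-}{Er}\,\cM(\nu).
\label{R}
\end{align}
We write $R(\theta)=\sum_jR_je^{ij\theta}$.

Introduce monic polynomials by $U_0=1$, $U_1=\nu$ and
$U_{j+1}=\nu U_j+\lambda U_{j-1}$. They are rescaled Chebyshev
polynomials of the second kind, with zeros on the segment
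$[-imr,imr]$. The recurrence gives
\begin{align}
U_j(\nu)=\sum_{k=0}^js_+^{j-k}(-s_-)^k
=\frac{s_+^{j+1}-(-s_-)^{j+1}}{s_++s_-}.
\label{U}
\end{align}
Let $G_n=U_{n+1}'/(n+1)$. Since $\cM$ is entire, the expansion
\begin{align}
\cM(\nu,r^2)=\sum_{n=0}^\infty\frac{i^n}{n!}\,b_n(r^2)\,G_n(\nu)
\label{exp}
\end{align}
converges uniformly on bounded sets. The coefficients $b_n$ do not
depend on $P$. They are the Nachtmann moments of the pseudo-PDF, and
{\it each of them is given by two harmonics}:
\begin{align}
b_n=\frac{(1+q)\,n!}{(i\nu_+)^n}
\left[R_{n+1}+q\,\frac{n+1}{n+3}\,R_{n+3}\right].
\label{main}
\end{align}

To derive this, take the primitive
$\Phi=\sum_ni^nb_nU_{n+1}/(n+1)!$ of $\cM$. Since
$\partial_\theta\nu=i(s_++s_-)$, we have
$R=-i\partial_\theta\Phi/(Er)$ and $R_j=j\Phi_j/(Er)$. By
Eq.~(\ref{U}), the harmonic $e^{ij\theta}$ enters $U_{j+2k}$ with the
coefficient $\nu_+^j(-\lambda)^k$. Hence, for $j\ge1$,
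\begin{align}
\Phi_j=i^{j-1}\nu_+^j\sum_{k=0}^\infty
\frac{\lambda^k\,b_{j+2k-1}}{(j+2k)!}.
\label{Phij}
\end{align}
Because $q\nu_+^2=\lambda$, all terms with $k\ge1$ cancel in
$\Phi_j+q\Phi_{j+2}$. What remains is $i^{j-1}\nu_+^jb_{j-1}/j!$.
Setting $j=n+1$ and using $Er=(1+q)\nu_+$ gives Eq.~(\ref{main}).

No truncation of the series (\ref{exp}) is involved, and the formula
holds at $P=0$, where $q=1$. Thus, once the link is allowed to tilt,
the matrix elements in a hadron at rest determine the whole
pseudo-PDF. In Ref.~\cite{Rad} the rest frame supplied only the
normalization $\cM(0,r^2)$.

We will also need the relation to the Mellin moments
$M_l=(-i\partial_\nu)^l\cM|_{\nu=0}=\int dx\,x^l\cP$. For
$\cM=e^{ix\nu}$ at rest, the generating function of Bessel functions
gives $R_j=j\,i^{j-1}I_j(xmr)/(xmr)$. Inserting this in
Eq.~(\ref{main}) and expanding in $x$, we get
\begin{align}
b_n=\sum_{k=0}^\infty\frac{(n+2)!\,\lambda^k}{k!\,(n+k+2)!}\,M_{n+2k}.
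\label{bM}
\end{align}
By linearity this holds for any $\cM$. All the coefficients are
positive.

\subsection{Relation to PDFs in QCD}

For small $r$ we use the standard OPE, neglecting quark masses. Only
symmetric traceless operators have spin-averaged forward matrix
elements. Since $(ez)=0$, an operator of spin $n+1$ enters
Eq.~(\ref{O}) contracted with one factor of $e$ and $n$ factors of
$z$.

Its matrix element is proportional to the traceless part of
$p^{\mu_0}\cdots p^{\mu_n}$. Contracting all indices with $z$ gives
the harmonic polynomial $U_{n+1}(\nu)$. Replacing one $z$ by $e$
amounts to applying $(e\,\partial_z)/(n+1)$, which does not act on
$r^2$ and gives $(ep)\,G_n(\nu)$. Therefore $b_n$ receives
contributions from spin $n+1$ only, and
\begin{align}
\frac{b_n(r^2)}{b_0(r^2)}=\frac{c_n(\mu^2r^2)}{c_0(\mu^2r^2)}\,
\frac{\langle x^n\rangle_\mu}{\langle x^0\rangle_\mu}
+{\cal O}(r^2\Lambda^2).
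\label{OPE}
\end{align}
Here $\langle x^n\rangle_\mu=\int_{-1}^1dx\,x^nf(x,\mu^2)$. The
remainder comes from genuine higher-twist operators, and there are no
target-mass corrections.

The coefficients $c_n$ depend neither on the direction of $z$ nor on
the hadron. Setting $\theta=0$ shows that they are the known
coefficients of the $\gamma^0$ operator \cite{Izubuchi,Li,Cheng}, so
no new matching calculation is needed. The multiplicative
renormalization factor of the operator \cite{Renorm} cancels in the
ratio (\ref{OPE}).

\subsection{Errors and optimality}

Suppose that $R(\theta)$ is known with a root-mean-square error
$\epsilon$ over the circle. Parseval's identity and the Schwarz
inequality, applied to Eq.~(\ref{main}), give
\begin{align}
|\delta b_n|\le\kappa\,\epsilon\,\frac{n!}{\nu_+^n},\qquad
\kappa=(1+q)\sqrt{1+q^2}\le2\sqrt2 .
\label{upper}
\end{align}
This bound uses no information about the other moments or the shape
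of $\cP$.

To compare with other methods, suppose that each measured quantity
$\langle p|O|p\rangle/2E$ has an error at most $\epsilon$. We also
grant the prior knowledge that $\int dx\,|\cP-\cP_0|\le D$ for a given
$\cP_0$ and $D>0$. Let $\Delta_n$ be the smallest worst-case error in
$b_n$ that any procedure, linear or not, can achieve with a given set
of measurements.

Lower bounds follow from a standard argument \cite{Micchelli}. Let
$\delta\cP$ have $L^1$ norm at most $D$ and change no measured
quantity by more than $\epsilon$. Then both $\cP_0\pm\delta\cP$ are
compatible with the data of $\cP_0$, so
$\Delta_n\ge|b_n[\delta\cP]|$.

First allow {\it all} directions of $z$ and $e$ and all momenta up to
$P$. We claim that
\begin{align}
\liminf_{\epsilon\to0}\frac{\Delta_n}{\epsilon}\ge\frac{n!}{\nu_+^n}.
\label{lowerall}
\end{align}
Thus Eq.~(\ref{main}), which uses one plane and one momentum, is
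optimal up to the factor $\kappa$.

The proof uses the polynomial $i^nU_n$, for which $b_n=n!$. In a
planar configuration, Eq.~(\ref{U}) gives
\begin{align}
\frac{|(ep)|}{E}\,|U_n(\nu)|
\le\frac{\nu_+^{n+1}+\nu_-^{n+1}}{\nu_++\nu_-}\le\nu_+^n .
\label{Ubound}
\end{align}
In a general configuration at the same rapidity $\eta$, write
$\nu=mr\sinh(\eta'+i\theta')$ with $0\le\eta'\le\eta$. The part
$p_T=p-\nu z/r^2$ of $p$ orthogonal to $z$ has
$p_T^*\cdot p_T=E^2+P^2-|\nu|^2/r^2$ and $p_T^2=-m^2-\nu^2/r^2$.
Therefore
\begin{align}
\max_e|(ep)|^2=\frac{p_T^*\cdot p_T+|p_T^2|}{2}
=P^2+m^2\cos^2\theta' .
\end{align}
This equals $|(ep)|^2$ for the planar configuration $(\eta,\theta')$.
Furthermore, the squared distance from $\nu$ to a zero $imry$ of
$U_n$, in units of $m^2r^2$, is
\begin{align}
\cosh^2\eta'-2y\cosh\eta'\sin\theta'+y^2-\cos^2\theta' .
\end{align}
It increases with $\eta'$ because $|y|\le1$. So $|U_n|$ is also
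bounded by its planar value, and the left side of
Eq.~(\ref{Ubound}) never exceeds $\nu_+^n$. At lower momenta $\nu_+$
is only smaller.

Now let $w(x)$ be a smooth bump of unit integral, narrowly
concentrated at $x=0$. Its Fourier transform $\tilde w(\nu)$ is
arbitrarily close to 1 on the filled ellipse. Take
$\delta\cM=\epsilon'\,i^nU_n\tilde w/\nu_+^n$, with $\epsilon'$ equal
to $\epsilon$ divided by the maximum of $|\tilde w|$ there. This is
the transform of a real smooth function supported in $[-1,1]$, whose
norm is below $D$ for small $\epsilon$. It changes no measurement by
more than $\epsilon$. Letting first $\epsilon$ and then the width of
$w$ tend to zero gives Eq.~(\ref{lowerall}).

The bound (\ref{upper}) also controls the $x$ dependence. At leading
twist $b_n=c_n\langle x^n\rangle$. Let $f_k=\int dx\,T_k(x)f(x)$,
where
\begin{align}
T_k(x)=\frac k2\sum_{l\le k/2}
\frac{(-1)^l(k-l-1)!}{l!\,(k-2l)!}\,(2x)^{k-2l}
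\end{align}
is the Chebyshev polynomial, $k\ge1$. Using
$(k-l-1)!/(k-1)!\le(2/k)^l$, we find
\begin{align}
|\delta f_k|\le\frac{\kappa\,\epsilon\,k!}{2\min_{n\le k}|c_n|}
\left(\frac{2}{\nu_+}\right)^{k}e^{\nu_+^2/2k}.
\label{fk}
\end{align}
For an integrable $f$, these coefficients give the cumulative
distribution
\begin{align}
\int_{\cos\varphi}^1dx\,f(x)=\frac{f_0\varphi}{\pi}
+\frac2\pi\sum_{k\ge1}\frac{f_k}{k}\sin k\varphi .
\end{align}
Stopping the sum at $k=K$ leaves a mean-square error over
$0\le\varphi\le\pi$ of at most $2\|f\|_1^2/(\pi^2K)$. The factorial
in Eq.~(\ref{fk}) still limits the resolution in $x$, but the momentum
that sets this limit is $E+P$.

\subsection{Comparison with equal-time links}

Now allow only $z_4=0$, with all momenta up to $P'$. The data probe
$\cM(\nu)$ for real $|\nu|\le\bar\nu=P'r$. We claim that, for
$n\ge1$,
\begin{align}
\Delta_n^{\rm eq}\ge\frac{\epsilon}{\bar\nu^{\,n}}\,|T_N^{(n)}(0)|
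=\frac{\epsilon N}{\bar\nu^{\,n}}\prod_{j=1}^{n-1}(N-n+2j)
\label{lowereq}
\end{align}
for every $N\ge n$ with $N-n$ even and
$\epsilon\,|T_N(iN/\bar\nu)|<D$.

To prove this, write $i^NT_N(y)=\sum_la_l(iy)^l$, where all
$a_l\ge0$. Let $w$ be the convolution of $N$ normalized box functions
of half-width $h<1/N$ with a narrow, even, nonnegative smooth bump.
Then $w$ is an even probability density supported in $[-1,1]$. Putting
one derivative on each of $l$ boxes shows that
$\|w^{(l)}\|_1\le h^{-l}$ for $l\le N$. Take
\begin{align}
\delta\cP&=\epsilon\sum_la_l\,(-\partial_x/\bar\nu)^l\,w,\nn
\delta\cM&=\epsilon\,i^NT_N(\nu/\bar\nu)\,\tilde w(\nu).
\end{align}
On the measured interval $|\delta\cM|\le\epsilon$, and $|(ep)|\le E$,
so no measurement changes by more than $\epsilon$. Also
$\|\delta\cP\|_1\le\epsilon|T_N(i/h\bar\nu)|<D$ for $h$ close to
$1/N$. Finally, $\delta\cM$ is a power series in $i\nu$ with
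nonnegative coefficients. By Eq.~(\ref{bM}),
$\delta b_n\ge\delta M_n\ge\epsilon\,n!\,a_n/\bar\nu^{\,n}$, which is
Eq.~(\ref{lowereq}). The same bound therefore holds for the ordinary
Mellin moments.

For $N=n$, the right side of Eq.~(\ref{lowereq}) is
$2^{n-1}n!\,\epsilon/\bar\nu^{\,n}$. Comparing it with the error
$\Delta_n^{\rm tilt}$ of Eq.~(\ref{main}), we obtain
\begin{align}
\frac{\Delta_n^{\rm eq}}{\Delta_n^{\rm tilt}}\ge
\frac1{2\kappa}\left(\frac{E+P}{P'}\right)^{n}.
\label{gain}
\end{align}
At $P'=P$ the base of this exponential exceeds 2. For a nucleon with
$P=1.35$ GeV one has $\kappa\approx1.10$, and the right side is about
11 for $n=4$ and 54 for $n=6$. Alternatively, the gain can be used to
shorten the link by the factor $P/(E+P)$. This reduces the parameter
$r^2\Lambda^2$ in Eq.~(\ref{OPE}) more than fourfold.

More precise data increase the gain. Since
$|T_N(iy)|\le(1+2y)^N$, the condition on $N$ allows
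$N\sim\ln(1/\epsilon)/\ln\ln(1/\epsilon)$. Thus, for small $\epsilon$,
\begin{align}
\frac{\Delta_n^{\rm eq}}{\epsilon}\ge{\rm const}\,
\left[\frac{\ln(1/\epsilon)}{\bar\nu\,\ln\ln(1/\epsilon)}\right]^n
\to\infty ,
\label{diverge}
\end{align}
while $\Delta_n^{\rm tilt}/\epsilon$ stays bounded. In this limit,
tilted links in a hadron at rest are more accurate than equal-time
links at any fixed momentum. The reason is that equal-time data must
be differentiated, whereas Eq.~(\ref{main}) is a contour integral.

One may impose the normalization $\cM(0)=1$ exactly, as for the
reduced distribution of Ref.~\cite{Rad}. In both constructions above
we then subtract from the polynomial its value at $\nu=0$ and divide
by two. Since $|T_N(0)|\le1$ and $|U_n(0)|\le\nu_+^n$, the lower bounds
for $n\ge1$ lose at most a factor 2.

\subsection{Lattice implementation}

The required three-point functions are the usual ones, except that
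the two quark fields lie on different time slices and the Dirac matrix
is $\gamma_4\cos\theta-\gamma_3\sin\theta$. Three practical points lie
outside the continuum results proved above.

First, only finitely many angles are available. A link of five
lattice spacings, for example, has twelve directions in the $(3,4)$
plane. The harmonics that cannot be resolved are small. Equation
(\ref{U}) gives $R_0=0$ and $R_{-j}=-(-q)^jR_j$. For an integrable
$\cP$, Eq.~(\ref{Phij}) and the Bessel expansion used for
Eq.~(\ref{bM}) give
\begin{align}
|R_j|\le\|\cP\|_1\,\frac{\nu_+^{\,j-1}}{(j-1)!}\,e^{\lambda/(j+1)},
\qquad j\ge1 .
\end{align}

Second, at finite spacing the renormalization of an off-axis link
depends on its direction. This dependence must be removed before the
harmonics are formed. Off-axis links are treated in
Refs.~\cite{Musch,Green}.

Third, a tilted link occupies a time interval $|z_4|\le r$. To keep
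the same suppression of excited states, the source and sink must be
moved apart by this amount. The usual estimate of noise
\cite{Lepage} suggests that $\epsilon$ then grows by at most about
$e^{Er}$. This factor is near 5 for $r=0.2$ fm in the example above.
It does not depend on $n$ or on the statistics, so it changes neither
the exponential in Eq.~(\ref{gain}) nor the divergence in
Eq.~(\ref{diverge}). It may, however, cancel the gain for the lowest
moments. Real errors are also correlated and depend on $\nu$, and the
net gain has to be measured in a simulation.

Our comparison is made at a common link length within the range of
the OPE. It does not address the convergence of quasi-PDFs, which use
long links as well.

\section{Summary}

We showed that Euclidean matrix elements with arbitrarily directed
links are values of the usual Ioffe-time distribution at complex
$\nu$. Under assumptions (a)--(c), this distribution is entire and
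obeys the bound (\ref{PW}). The support $-1\le x\le1$ of the
pseudo-PDF follows at every distance, without reference to Feynman
diagrams.

At any one momentum, two harmonics in the tilt angle give each
Nachtmann moment exactly. These moments are related to the PDF by the
known matching coefficients, with no target-mass corrections. Their
errors are governed by $E+P$ and, for accurate data, are within a
factor $2\sqrt2$ of the best achievable with the same link length and
maximal momentum.

For data of equal accuracy, the gain over every equal-time analysis is
exponential in the order of the moment and is unbounded as the errors
decrease. A lattice calculation is needed to establish how much of it
can be realized at present spacings.

\end{document}
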